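\documentclass{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\title{A cubic threshold for maximum $h$-scattered subspaces\\ and related MRD codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum $h$-scattered subspace of $V(r,q^n)$ can exist only if $h+1$ divides $rn$. When $h\geq2$ and $h+1$ does not divide $r$, the general existence theorems in the literature require $r$ to grow linearly with $n$. We remove the dependence on $n$: for every prime power $q$ and every $n\geq h+1$, maximum $h$-scattered subspaces of $V(r,q^n)$ exist whenever $h+1$ divides $rn$ and $r\geq(h+1)(2h+1)^2$. If $n\geq (h+1)^6$, then $r\geq(h+1)^3$ is enough. As a consequence, $\F_{q^n}$-linear MRD codes of minimum distance $d$, with $3\leq d\leq n-1$, exist in every admissible length $N\geq(2d-3)^2n$.
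\end{abstract}

\section{Introduction}

Scattered subspaces were introduced by Blokhuis and Lavrauw \cite{BL}. They give rise to blocking sets, two-intersection sets and complete caps and, since the work of Sheekey \cite{Sh16}, they have been a standard source of maximum rank distance (MRD) codes. This paper concerns the following generalisation, due to Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ}. Throughout, $q$ is a prime power and $V(r,q^n)$ is a vector space of dimension $r$ over $\F_{q^n}$.

\begin{definition}
Let $1\leq h<r$. An $\F_q$-subspace $U$ of $V=V(r,q^n)$ is \emph{$h$-scattered} if it spans $V$ over $\F_{q^n}$ and $\dim_{\F_q}(U\cap H)\leq h$ for every $\F_{q^n}$-subspace $H$ of dimension $h$.
\end{definition}

For $n\geq h+1$, such a subspace satisfies
\begin{equation}\label{bound}
\dim_{\F_q}U\leq\frac{rn}{h+1};
\end{equation}
see \cite[Theorem 2.3]{CMPZ}. We call $U$ \emph{maximum} if equality holds in \eqref{bound}, and we call $r$ \emph{admissible} if $(h+1)\mid rn$. Maximum $h$-scattered subspaces correspond to $\F_{q^n}$-linear MRD codes of minimum distance $n-h$ and length at least $n$ \cite{ZZ,MNT}. The basic question is for which admissible $r$ they exist.

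They exist for all admissible $r$ when $h=1$ \cite{BBL,BGMP,BL,CMPZ17} and, by Delsarte duality, when $h=n-3$ \cite{CMPZ}. They also exist whenever $(h+1)\mid r$ \cite{CMPZ}. The smallest case left open by these results was treated by Bartoli, Ghiandoni, Giannoni and Marino \cite{BGGM}, who obtained maximum $2$-scattered subspaces of $V(r,q^6)$ for $r\geq3$, $r\neq5$, and $q$ an odd power of $2$. In joint work with Neri \cite{BGGMN}, they later covered all $r\geq3$ and all $q$.

For general $n$ and $h$, Giannoni and Neri \cite{GN} proved by a probabilistic argument that every admissible
\begin{equation}\label{GNbound}
r\geq\frac{h+1}{\gcd(n,h+1)}\bigl(h(n-h-2)+1\bigr)
\end{equation}
occurs. Giannoni \cite{Gia} then gave explicit examples for all sufficiently large admissible $r$. For instance, if $n=(h+1)t$ and $\gcd(h+1,t)=1$, his construction needs $r>h(h+1)(t+1)$. Both thresholds grow linearly with $n$, so for fixed $r$ and $h$ they apply to finitely many extension degrees only.

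We prove that a threshold depending on $h$ alone, and cubic in $h$, is sufficient.

\begin{main}
Let $q$ be a prime power, $h\geq1$, $n\geq h+1$ and $(h+1)\mid rn$. Then $V(r,q^n)$ contains a maximum $h$-scattered $\F_q$-subspace in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $r\geq(h+1)(2h+1)^2$;
\item[\rm(ii)] $r\geq(h+1)^3$ and $n\geq(h+1)^6$.
\end{enumerate}
\end{main}

Thus, for $r\geq(h+1)(2h+1)^2$, divisibility is the only obstruction to equality in \eqref{bound}, for all $q$ and all $n\geq h+1$. The threshold in (i) is smaller than \eqref{GNbound} as soon as $n/\gcd(n,h+1)>5h+6$.

Our subspaces are images of maps $x\mapsto\sum_l b_lP^lx$, where $P$ is an irreducible semilinear map. This model, and its combination with restriction of scalars, appears in \cite{Gia}. The idea of comparing a bounded degree with the degree of an irreducible polynomial is also used in \cite{BGGMN} and in Sheekey's construction of MRD codes from skew polynomial rings \cite{Sh20}. As in \cite{GN}, the coefficients are chosen by counting. The new ingredient is Theorem \ref{codim}. For each possible linear relation, it shows that the unsuitable coefficients lie on an algebraic set whose codimension grows by one with each additional power of $P$. Therefore a number of powers bounded in terms of $h$ excludes all relations at once. When $n$ is small in terms of $h$ we use \eqref{GNbound} instead.

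We do not settle the admissible dimensions below these thresholds, and we do not claim that the exponent $3$ is optimal; see Remark \ref{limit}. The last two sections give the consequences of the Main Theorem under Delsarte duality and for MRD codes.

\section{Preliminary results}

From now on $m:=h+1$, and all finite fields lie in a fixed algebraic closure $\Fb$ of $\F_q$. Field automorphisms, traces and the maps $x\mapsto x^{q^j}$, $j\in\mathbb Z$, act on vectors coordinatewise. For $n\geq m$ put
\[
\mathcal L:=\{\lambda=(\lambda_1,\ldots,\lambda_m)\in\F_{q^n}^m:\ \lambda_1=1,\ \lambda_1,\ldots,\lambda_m\text{ are $\F_q$-independent}\}.
\]
This set is nonempty and $|\mathcal L|\leq q^{hn}$.

We need two known existence results.

\begin{thm}[{\cite[Section 2]{CMPZ}}]\label{sum}
Let $n\geq m$. Then $\{(x,x^q,\ldots,x^{q^h}):x\in\F_{q^n}\}$ is maximum $h$-scattered in $\F_{q^n}^m$. If $U_1$ and $U_2$ are maximum $h$-scattered in $V_1$ and $V_2$, then $U_1\oplus U_2$ is maximum $h$-scattered in $V_1\oplus V_2$.
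\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{GN}}]\label{GNthm}
Let $1\leq h\leq n-2$. For every $q$ and every admissible $r$ satisfying \eqref{GNbound}, there is a maximum $h$-scattered subspace of $V(r,q^n)$.
\end{thm}

The next two lemmas are also known (see \cite[Lemmas 2.1 and 2.2]{Gia}). We include short proofs.

\begin{lem}\label{criterion}
Let $n,r\geq m$, let $W$ be an $\F_q$-space of dimension $rn/m$, and let $\Phi\colon W\to V=V(r,q^n)$ be $\F_q$-linear. Suppose that, for every $\lambda\in\mathcal L$, the equation
\[
\lambda_1\Phi(x_1)+\cdots+\lambda_m\Phi(x_m)=0
\]
has only the zero solution in $W^m$. Then $\Phi(W)$ is maximum $h$-scattered.
\end{lem}
\begin{proof}
By scaling, the hypothesis holds for every $\F_q$-independent $m$-tuple $\lambda$. The map $(x_i)\mapsto\sum_i\lambda_i\Phi(x_i)$ from $W^m$ to $V$ is injective, and hence bijective by a dimension count. So $U=\Phi(W)$ has dimension $rn/m$ and spans $V$.

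Suppose that an $h$-dimensional $\F_{q^n}$-subspace contains $\F_q$-independent vectors $u_1,\ldots,u_m\in U$. Then $\sum_i\mu_iu_i=0$ for some $\mu_i\in\F_{q^n}$, not all zero. Choose $\F_q$-independent $\lambda_1,\ldots,\lambda_m$ whose span contains every $\mu_i$, and write $\mu_i=\sum_jc_{ij}\lambda_j$ with $c_{ij}\in\F_q$. From $\sum_j\lambda_j\sum_ic_{ij}u_i=0$ we get $\sum_ic_{ij}u_i=0$ for every $j$. Hence all the $c_{ij}$ vanish, a contradiction.
\end{proof}

\begin{lem}\label{irreducible}
Let $K$ be a finite extension of $\F_q$ and let $w\geq1$. There are a $K$-space $W$ of dimension $w$ and an additive bijection $P\colon W\to W$, with $P(ax)=a^qP(x)$ for $a\in K$, whose only invariant $K$-subspaces are $0$ and $W$.
\end{lem}
\begin{proof}
Let $f=\sum_if_iX^i\neq X$ be monic and irreducible of degree $w$ over $\F_q$. The roots in $\Fb$ of the separable polynomial $\sum_if_iX^{|K|^i}$ form a $K$-space $W$ of dimension $w$, and $P\colon x\mapsto x^q$ permutes them. Let $W'\neq0$ be an invariant $K$-subspace, and let $f_1\in K[X]$ be the minimal polynomial of the $K$-linear map $x\mapsto x^{|K|}$ on $W'$. This map commutes with the bijection $P$ of $W'$, so raising the coefficients of $f_1$ to the $q$-th power leaves $f_1$ unchanged. Thus $f_1$ is a nonconstant divisor of $f$ in $\F_q[X]$. It follows that $f_1=f$ and $\dim_KW'\geq w$.
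\end{proof}

For a field $L$ with $\F_q\subseteq L\subseteq\Fb$, let $L\{\tau\}$ be the ring of skew polynomials $\sum_la_l\tau^l$, $a_l\in L$, in which $\tau a=a^q\tau$. It is a left Euclidean domain, and so it embeds in a skew field. We regard $L\{\tau\}^m$ as a left module. The degree of a vector is the largest degree of its entries. Vectors $A_1,\ldots,A_m$ are \emph{dependent over $L\{\tau\}$} if $\sum_\nu p_\nu A_\nu=0$ for some $p_\nu\in L\{\tau\}$, not all zero.

\begin{lem}\label{skew}
Let $A_1,\ldots,A_m\in L\{\tau\}^m$ have degree at most $\rho$, and let $M$ be the submodule they generate.
\begin{enumerate}
\item[\rm(a)] If they are independent over $L\{\tau\}$, then $\dim_L(L\{\tau\}^m/M)\leq m\rho$.
\item[\rm(b)] They are dependent over $L\{\tau\}$ if and only if the vectors $\tau^jA_\nu$, with $1\leq\nu\leq m$ and $0\leq j\leq h\rho$, are linearly dependent over $L$.
\end{enumerate}
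\end{lem}
\begin{proof}
(a) For $e\geq\rho$, the vectors of degree at most $e$ form an $L$-space of dimension $m(e+1)$. It contains the $m(e-\rho+1)$ independent vectors $\tau^jA_\nu$, $0\leq j\leq e-\rho$, of $M$. So its image in the quotient has dimension at most $m\rho$. The quotient is the increasing union of these images.

(b) Sufficiency is clear. Suppose that the $A_\nu$ are dependent. Over a skew field containing $L\{\tau\}$ they span a proper subspace, which misses some vector of the standard basis. Deleting the corresponding coordinate is therefore injective on $M$. Hence the elements of $M$ of degree at most $m\rho$ form an $L$-space of dimension at most $h(m\rho+1)$. This space contains the $m(h\rho+1)$ vectors in the statement, and $m(h\rho+1)>h(m\rho+1)$.
\end{proof}

The last lemma is a standard consequence of B\'ezout's inequality; compare \cite[Section 2]{CM}.

\begin{lem}\label{points}
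Let $Z\subseteq\Fb^{\,N}$ be the zero set of a family of polynomials over $\Fb$ of degree at most $D$, and suppose that $0\leq\dim Z\leq N-c$. Then $|Z\cap K^N|\leq D^c|K|^{N-c}$ for every finite field $K\subset\Fb$.
\end{lem}
\begin{proof}
Choose successively $c$ linear combinations of the given polynomials, so that none vanishes identically on a component of the zero set of the preceding ones. This is possible because $\Fb$ is infinite and these components have dimension larger than $\dim Z$. We obtain an algebraic set containing $Z$, all of whose components have dimension $N-c$. By B\'ezout's inequality, their degrees sum to at most $D^c$.

It remains to see that an irreducible variety of dimension $e$ and degree $\Delta$ has at most $\Delta|K|^e$ points in $K^N$. This is clear for $e=0$. For $e>0$, take a coordinate $X_i$ that is not constant on the variety. Each of the $|K|$ sections $X_i=a$, $a\in K$, has components of dimension $e-1$ whose degrees sum to at most $\Delta$, and induction applies.
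\end{proof}

\section{Proof of Main Theorem}

Let $n\geq m$ and put
\[
g:=\gcd(n,m),\qquad s:=m/g,\qquad t:=n/g.
\]
Since $\gcd(s,t)=1$, an integer $r$ is admissible if and only if $s\mid r$. If $g=1$, this means that $m\mid r$, and the Main Theorem follows from Theorem \ref{sum}. So we assume $g\geq2$ in this section.

Fix integers $\delta\geq1$ and $\rho\geq g-1$, to be chosen later, and let
\[
K:=\F_{q^{t\delta}},\qquad E:=\F_{q^{n\delta}},\qquad c:=\rho-g+2.
\]
Then $[E:K]=g$ and $[E:\F_{q^n}]=\delta$. Let $\Gamma:=\Gal(E/K)$, let $\Tr\colon E\to K$ be the trace, and let $\omega_1,\ldots,\omega_g$ be a $K$-basis of $E$.

\subsection{The subspaces $U_b$}

Take $W$ and $P$ as in Lemma \ref{irreducible}, with $\dim_KW=w$. The rule $\widehat P(a\otimes x)=a^q\otimes Px$ defines a semilinear bijection of $E\otimes_KW$. Let $V:=(E\otimes_KW)^s$, regarded as an $\F_{q^n}$-space. Then
\begin{equation}\label{dims}
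\dim_{\F_{q^n}}V=s\delta w,\qquad \dim_{\F_q}W=t\delta w=\frac{(s\delta w)\,n}{m}.
\end{equation}
For $b=(b_{k,l})\in E^{s(\rho+1)}$, where $0\leq k<s$ and $0\leq l\leq\rho$, define the $\F_q$-linear map
\[
\Phi_b\colon W\to V,\qquad
\Phi_b(x):=\Biggl(\widehat P^{\,gk}\Bigl(\sum_{l=0}^{\rho}b_{k,l}\otimes P^lx\Bigr)\Biggr)_{0\leq k<s},
\]
and put $U_b:=\Phi_b(W)$. To $b$ and $\lambda\in\mathcal L$ we attach the $sg=m$ vectors
\begin{equation}\label{rowsA}
A_{k,e}:=\sum_{l=0}^{\rho}\Tr\bigl(\omega_e\,b_{k,l}\,\lambda^{q^{-gk}}\bigr)\,\tau^l\in K\{\tau\}^m,
\qquad 0\leq k<s,\quad 1\leq e\leq g.
\end{equation}
We say that $b$ is \emph{bad for $\lambda$} if these vectors are dependent over $K\{\tau\}$, and that $b$ is \emph{good} if it is bad for no $\lambda\in\mathcal L$. These notions do not involve $W$ or $P$.

\begin{prop}\label{good}
If $b$ is good and $w>m\rho$, then $U_b$ is a maximum $h$-scattered subspace of $V=V(s\delta w,q^n)$.
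\end{prop}
\begin{proof}
We have $s\delta w>m$, so by \eqref{dims} it is enough to check the condition of Lemma \ref{criterion}. Let $\lambda\in\mathcal L$ and $\sum_i\lambda_i\Phi_b(x_i)=0$. Applying $\widehat P^{-gk}$ to the $k$-th component gives
\[
\sum_{i=1}^m\sum_{l=0}^\rho b_{k,l}\lambda_i^{q^{-gk}}\otimes P^lx_i=0.
\]
Next apply the $K$-linear map $a\otimes x\mapsto\Tr(\omega_ea)x$. For all $k$ and $e$ we obtain
\[
\sum_{i=1}^m\sum_{l=0}^\rho\Tr\bigl(\omega_eb_{k,l}\lambda_i^{q^{-gk}}\bigr)P^lx_i=0.
\]
Make $W$ a left $K\{\tau\}$-module by letting $\tau$ act as $P$. The last equations say that the module homomorphism
\[
K\{\tau\}^m\to W,\qquad (p_1,\ldots,p_m)\mapsto p_1x_1+\cdots+p_mx_m,
\]
vanishes on every $A_{k,e}$. By Lemma \ref{skew}(a), its image has dimension at most $m\rho<w$ over $K$. The image is $P$-invariant, and hence it is zero. Therefore $x_1=\cdots=x_m=0$.
\end{proof}

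\subsection{The bad coefficients}

Fix $\lambda\in\mathcal L$. Let $I:=\{0,\ldots,s-1\}\times\Gamma$, a set of size $m$, and put
\[
v_\nu:=\gamma(\lambda)^{q^{-gk}}\in\Fb^{\,m}\qquad\text{for }\nu=(k,\gamma)\in I.
\]
These vectors may be linearly dependent, but small Frobenius shifts turn them into a basis.

\begin{lem}\label{transversal}
There are integers $a_\nu\in\{0,\ldots,g-1\}$, $\nu\in I$, such that the vectors $v_\nu^{q^{-a_\nu}}$ form a basis of $\Fb^{\,m}$.
\end{lem}
\begin{proof}
Let $S_\nu:=\{v_\nu^{q^{-a}}:0\leq a<g\}$. By Rado's theorem \cite{Rado}, the sets $S_\nu$ have linearly independent representatives provided that, for every $J\subseteq I$, the union of the $S_\nu$ with $\nu\in J$ spans a space of dimension at least $|J|$.

Given $J$, choose $\gamma\in\Gamma$ such that $J_\gamma:=\{k:(k,\gamma)\in J\}$ has at least $|J|/g$ elements. The coordinates of $\gamma(\lambda)$ are $\F_q$-independent. By Moore's determinant \cite{Moore}, the $m$ vectors $\gamma(\lambda)^{q^{-j}}$, $0\leq j<m$, are therefore independent over $\Fb$. The union contains those with $j=gk+a$, where $k\in J_\gamma$ and $0\leq a<g$. There are $g|J_\gamma|\geq|J|$ of them.
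\end{proof}

We now replace the conjugates of the $b_{k,l}$ by independent variables. Let $\mathbb A:=\Fb^{\,m(\rho+1)}$, with coordinates $\beta=(\beta_{\nu,l})$, where $\nu\in I$ and $0\leq l\leq\rho$. Define
\[
B_\nu(\beta):=\sum_{l=0}^\rho\beta_{\nu,l}\,v_\nu\,\tau^l\in\Fb\{\tau\}^m,
\]
and let $Z_\lambda$ be the set of $\beta\in\mathbb A$ such that the $m$ vectors $B_\nu(\beta)$ are dependent over $\Fb\{\tau\}$.

\begin{thm}\label{codim}
The set $Z_\lambda$ is the zero set of a family of homogeneous polynomials of degree $D:=m(1+q+\cdots+q^{h\rho})$, and its codimension in $\mathbb A$ is at least $c$.
\end{thm}
\begin{proof}
Consider the matrix over $\Fb$ whose rows list the coefficients of the vectors $\tau^jB_\nu(\beta)$, for $\nu\in I$ and $0\leq j\leq h\rho$. By Lemma \ref{skew}(b), $Z_\lambda$ is the zero set of its minors of order $m(h\rho+1)$. Each entry of the row indexed by $(j,\nu)$ is a constant multiple of some $\beta_{\nu,l}^{q^j}$. So these minors are homogeneous of degree $D$.

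In particular $Z_\lambda$ is a closed cone. For a linear subspace $T$ of $\mathbb A$, put
\[
\kappa(T):=\dim T-\dim(Z_\lambda\cap T)\geq0.
\]
Every irreducible component of $Z_\lambda\cap T$ is a cone, so it meets every linear subspace $T'$ of $T$. The affine dimension theorem then gives $\dim(Z_\lambda\cap T')\geq\dim(Z_\lambda\cap T)-(\dim T-\dim T')$, that is,
\begin{equation}\label{monotone}
\kappa(T)\geq\kappa(T')\qquad\text{whenever }T'\subseteq T.
\end{equation}

Take the $a_\nu$ from Lemma \ref{transversal} and consider the chain $T_0\supseteq T_1\supseteq\cdots\supseteq T_c$, where
\[
T_u:=\{\beta\in\mathbb A:\ \beta_{\nu,l}=0\text{ for all $\nu\in I$ and all $l<a_\nu+u$}\}.
\]
Let $0\leq u<c$. Since $a_\nu+u\leq(g-1)+(c-1)=\rho$, the equation $\beta_{\nu,a_\nu+u}=0$ defines a hyperplane $H_\nu$ of $T_u$, and $H_\nu\supseteq T_{u+1}$. We claim that
\begin{equation}\label{cover}
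Z_\lambda\cap T_u\subseteq\bigcup_{\nu\in I}H_\nu.
\end{equation}

Let $\beta\in T_u$ lie on none of the $H_\nu$. We can write $B_\nu(\beta)=\tau^{a_\nu+u}C_\nu$, where $C_\nu\in\Fb\{\tau\}^m$ has constant term
\[
z_\nu=\bigl(\beta_{\nu,a_\nu+u}\,v_\nu\bigr)^{q^{-a_\nu-u}}.
\]
Up to nonzero scalars, the $z_\nu$ are the images under $x\mapsto x^{q^{-u}}$ of the basis in Lemma \ref{transversal}. So they form a basis too. If $\beta\in Z_\lambda$, then $\sum_\nu p_\nu C_\nu=0$ for some $p_\nu=\sum_jp_{\nu,j}\tau^j$, not all zero. Let $j$ be the least index for which some $p_{\nu,j}$ is nonzero. The coefficient of $\tau^j$ in the relation gives $\sum_\nu p_{\nu,j}z_\nu^{q^j}=0$, which is impossible. This proves \eqref{cover}.

By \eqref{cover}, $\dim(Z_\lambda\cap T_u)=\dim(Z_\lambda\cap H_\nu)$ for some $\nu$. Together with \eqref{monotone}, this yields
\[
\kappa(T_u)=\kappa(H_\nu)+1\geq\kappa(T_{u+1})+1.
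\]
Hence $\kappa(\mathbb A)\geq\kappa(T_0)\geq\kappa(T_c)+c\geq c$.
\end{proof}

\begin{cor}\label{proportion}
The proportion of the $b\in E^{s(\rho+1)}$ that are bad for $\lambda$ is less than $q^{-c(t\delta-h\rho-m)}$.
\end{cor}
\begin{proof}
Write $b_{k,l}=\sum_ey_{k,l,e}\,\omega_e$, so that $b$ corresponds to a point $y\in K^{m(\rho+1)}$, and put
\[
\beta_{(k,\gamma),l}:=\gamma(b_{k,l})=\sum_{e=1}^g\gamma(\omega_e)\,y_{k,l,e}.
\]
The $g\times g$ matrix $(\gamma(\omega_e))$ is invertible. Hence $\beta=\Psi(y)$ for an $\Fb$-linear automorphism $\Psi$ of $\mathbb A$. Expanding the trace in \eqref{rowsA} gives
\[
A_{k,e}=\sum_{\gamma\in\Gamma}\gamma(\omega_e)\,B_{(k,\gamma)}(\beta).
\]
Since the same matrix is invertible, a nontrivial relation among the $A_{k,e}$ gives a nontrivial relation among the $B_\nu(\beta)$. Thus, if $b$ is bad for $\lambda$, then $y\in\Psi^{-1}(Z_\lambda)$. By Theorem \ref{codim} and Lemma \ref{points}, the proportion of such $y$ is at most $(D/|K|)^c$. Finally, $|K|=q^{t\delta}$ and $D<2mq^{h\rho}\leq q^{h\rho+m}$.
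\end{proof}

\begin{thm}\label{blocks}
Let $g\geq2$, $\delta\geq1$ and $\rho\geq g-1$, and suppose that
\begin{equation}\label{condition}
(\rho-g+2)(t\delta-h\rho-m)\geq hn.
\end{equation}
Then, for every $q$ and every $w>m\rho$, there is a maximum $h$-scattered subspace of $V(s\delta w,q^n)$.
\end{thm}
\begin{proof}
By Corollary \ref{proportion} and \eqref{condition}, each $\lambda\in\mathcal L$ excludes a proportion less than $q^{-hn}$ of the vectors $b$. Since $|\mathcal L|\leq q^{hn}$, a good $b$ exists, and Proposition \ref{good} applies.
\end{proof}

\subsection{Choice of the parameters}

We can now prove the Main Theorem. Recall that $g\geq2$, $s\mid r$ and $n=gt$.

\medskip
\noindent\textbf{Part (i), case $t<2g$.} If $n=m$, the subspace $\F_q^r$ of $\F_{q^n}^r$ is $h$-scattered of dimension $r=rn/m$. If $n>m$, then
\[
s\bigl(h(n-h-2)+1\bigr)\leq shn=hmt<2hm^2\leq m(2h+1)^2\leq r,
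\]
and Theorem \ref{GNthm} applies.

\medskip
\noindent\textbf{Part (i), case $t\geq2g$.} Take $\delta=2h+1=h+m$ and $\rho=2g-2$, so that $c=g$. We have
\[
t\delta-h\rho-m\geq ht+2mg-2h(g-1)-m\geq ht,
\]
so \eqref{condition} holds. Since $\delta=2m-1\equiv-1\pmod g$, there is an integer $w$ with
\[
m\rho<w\leq m\rho+g,\qquad \delta w\equiv r/s\pmod g.
\]
By Theorem \ref{blocks}, there is a maximum $h$-scattered subspace of $V(r_0,q^n)$, where $r_0:=s\delta w$. Using $sg=m$, we find that $r_0\equiv r\pmod m$ and
\[
r_0\leq\delta s\bigl(2m(g-1)+g\bigr)=\delta m(2m-2s+1)\leq m(2h+1)^2\leq r.
\]
By Theorem \ref{sum}, the direct sum with $(r-r_0)/m$ copies of the example in $\F_{q^n}^m$ is maximum $h$-scattered in $V(r,q^n)$.

\medskip
\noindent\textbf{Part (ii).} Take $\delta=1$ and $\rho=mg-1$. Then $c=hg+1\leq mg$ and $h\rho+m=hmg+1\leq m^2g$. Since $n\geq m^6$ and $g\leq m$, we have
\[
c(h\rho+m)\leq m^3g^2\leq n/g=t.
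\]
Hence $c(t-h\rho-m)\geq(c-1)t=hn$, which is \eqref{condition}. The integer $w:=r/s$ satisfies $w\geq m^3/s=m^2g>m\rho$. Theorem \ref{blocks} now gives a maximum $h$-scattered subspace of $V(r,q^n)$, and the proof is complete.\qed

\begin{rem}\label{limit}
The codimension in Theorem \ref{codim} cannot be increased for all $\lambda$ simultaneously. Suppose that $g=m$ and that $\lambda$ has its coordinates in $K$, which is possible when $t\geq m$. Then all the $v_\nu$ equal $\lambda$. So $Z_\lambda$ contains every $m\times(\rho+1)$ matrix $(\beta_{\nu,l})$ of rank less than $m$, and these matrices form a variety of codimension exactly $c$. We do not know whether a finer analysis, depending on $\lambda$, gives a threshold quadratic in $h$.
\end{rem}

\section{The Delsarte dual}

Let $n\geq h+3$ and let $U$ be a maximum $h$-scattered subspace of $V(r,q^n)$, of dimension $N=rn/(h+1)$. By \cite[Theorem 3.3]{CMPZ}, the Delsarte dual of $U$ is a maximum $(n-h-2)$-scattered subspace of $V(N-r,q^n)$. This sharpens the Main Theorem when $h$ is close to $n$.

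\begin{cor}\label{dual}
Let $1\leq h\leq n-3$ and $(h+1)\mid rn$. If
\[
r\geq(h+1)\bigl(2\min\{h,\,n-h-2\}+1\bigr)^2,
\]
then $V(r,q^n)$ contains a maximum $h$-scattered subspace for every $q$.
\end{cor}
\begin{proof}
Put $h':=n-h-2\geq1$. By the Main Theorem we may assume that $h'<h$. Let $N:=rn/(h+1)$ and $r':=N-r=r(h'+1)/(h+1)$. Then $r'n=(h'+1)N$ and $r'\geq(h'+1)(2h'+1)^2$. So $V(r',q^n)$ contains a maximum $h'$-scattered subspace, of dimension $N$. Since $n\geq h'+3$, its Delsarte dual is maximum $h$-scattered in $V(N-r',q^n)=V(r,q^n)$.
\end{proof}

\section{Rank-metric codes}

The \emph{rank weight} of a vector of $\F_{q^n}^N$ is the dimension of the $\F_q$-span of its coordinates. An $[N,r,d]_{q^n/q}$ \emph{code} is an $r$-dimensional $\F_{q^n}$-subspace of $\F_{q^n}^N$ whose least nonzero rank weight is $d$. For $N\geq n$, Delsarte's bound \cite{Del} reads
\[
rn\leq N(n-d+1),
\]
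and the code is \emph{MRD} if equality holds. Equality requires $n\mid N(d-1)$, and we call such a length $N$ \emph{admissible}.

Let $U$ be a maximum $h$-scattered subspace of $\F_{q^n}^r$, with $n\geq h+3$. A matrix whose columns form an $\F_q$-basis of $U$ generates an $[rn/(h+1),r,n-h]_{q^n/q}$ MRD code; see \cite{ZZ,MNT} and \cite[Proposition 2.3]{GN}.

\begin{cor}\label{codes}
Let $3\leq d\leq n-1$, and let $N$ be an admissible length with
\[
N\geq n\bigl(2\min\{d-2,\,n-d\}+1\bigr)^2.
\]
Then, for every prime power $q$, there is an $[N,\,N(n-d+1)/n,\,d]_{q^n/q}$ MRD code.
\end{cor}
\begin{proof}
Put $h:=n-d$ and $r:=N(h+1)/n$. Then $r$ is an integer, $(h+1)\mid rn$ and $n-h-2=d-2$. So Corollary \ref{dual} applies.
\end{proof}

\begin{rem}
Theorem \ref{GNthm} provides these codes for admissible lengths
\[
N\geq\frac{n}{\gcd(n,d-1)}\bigl((n-d)(d-2)+1\bigr).
\]
If $d$ or $n-d$ is fixed, this threshold is quadratic in $n$, while that of Corollary \ref{codes} is linear in $n$.
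\end{rem}

\begin{thebibliography}{99}

\bibitem{BBL}
{\sc S. Ball, A. Blokhuis and M. Lavrauw:}
Linear $(q+1)$-fold blocking sets in $\mathrm{PG}(2,q^4)$,
\emph{Finite Fields Appl.} {\bf 6} (2000), 294--301.

\bibitem{BGGM}
{\sc D. Bartoli, F. Ghiandoni, A. Giannoni and G. Marino:}
A new family of $2$-scattered subspaces and related MRD codes,
arXiv preprint, March 2024.

\bibitem{BGGMN}
{\sc D. Bartoli, F. Ghiandoni, A. Giannoni, G. Marino and A. Neri:}
Maximum $2$-scattered subspaces of $V(r,q^6)$ for every $r\geq3$,
arXiv:2610.08237.

\bibitem{BGMP}
{\sc D. Bartoli, M. Giulietti, G. Marino and O. Polverino:}
Maximum scattered linear sets and complete caps in Galois spaces,
\emph{Combinatorica} {\bf 38} (2018), 255--278.

\bibitem{BL}
{\sc A. Blokhuis and M. Lavrauw:}
Scattered spaces with respect to a spread in $\mathrm{PG}(n,q)$,
\emph{Geom. Dedicata} {\bf 81} (2000), 231--243.

\bibitem{CM}
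{\sc A. Cafure and G. Matera:}
Improved explicit estimates on the number of solutions of equations over a finite field,
\emph{Finite Fields Appl.} {\bf 12} (2006), 155--185.

\bibitem{CMPZ17}
{\sc B. Csajb\'ok, G. Marino, O. Polverino and F. Zullo:}
Maximum scattered linear sets and MRD-codes,
\emph{J. Algebraic Combin.} {\bf 46} (2017), 517--531.

\bibitem{CMPZ}
{\sc B. Csajb\'ok, G. Marino, O. Polverino and F. Zullo:}
Generalising the scattered property of subspaces,
\emph{Combinatorica} {\bf 41} (2021), 237--262.

\bibitem{Del}
{\sc P. Delsarte:}
Bilinear forms over a finite field, with applications to coding theory,
\emph{J. Combin. Theory Ser. A} {\bf 25} (1978), 226--241.

\bibitem{Gia}
{\sc A. Giannoni:}
New scattered pentanomials, quadrinomials, trinomials and maximum $h$-scattered subspaces,
arXiv:2612.41396.

\bibitem{GN}
{\sc A. Giannoni and A. Neri:}
A probabilistic construction of maximum $h$-scattered subspaces,
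arXiv:2610.32737.

\bibitem{MNT}
{\sc G. Marino, A. Neri and R. Trombetti:}
Evasive subspaces, generalized rank weights and near MRD codes,
\emph{Discrete Math.} {\bf 346} (2023), 113605.

\bibitem{Moore}
{\sc E. H. Moore:}
A two-fold generalization of Fermat's theorem,
\emph{Bull. Amer. Math. Soc.} {\bf 2} (1896), 189--199.

\bibitem{Rado}
{\sc R. Rado:}
A theorem on independence relations,
\emph{Quart. J. Math. Oxford} {\bf 13} (1942), 83--89.

\bibitem{Sh16}
{\sc J. Sheekey:}
A new family of linear maximum rank distance codes,
\emph{Adv. Math. Commun.} {\bf 10} (2016), 475--488.

\bibitem{Sh20}
{\sc J. Sheekey:}
New semifields and new MRD codes from skew polynomial rings,
\emph{J. Lond. Math. Soc.} {\bf 101} (2020), 432--456.

\bibitem{ZZ}
{\sc G. Zini and F. Zullo:}
Scattered subspaces and related codes,
\emph{Des. Codes Cryptogr.} {\bf 89} (2021), 1853--1873.

\end{thebibliography}
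\end{document}
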